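# Constant expansion foliations for every timelike energy–momentum, and their global uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metzger, and later Nerz, foliated the end of a three-dimensional initial data set by spheres with $H+\operatorname{tr}_\Sigma K=\text{const}$, under smallness assumptions on $K$. For asymptotically maximal data we replace smallness by the sharp condition $|P|<|E|$ on the ADM energy–momentum. The result holds in every dimension, at the optimal decay rate, and without parity conditions. We also prove uniqueness with no condition relating the inner radius of a surface to its size. For $K=0$ this removes the assumption of nonnegative scalar curvature from the global uniqueness theorem of Eichmair and Koerber.

## 1. Results

Let $n\ge3$, $d=n-1$ and $r=|x|$. Let $\mathbb S\subset\mathbb R^n$ be the unit sphere and put $c_n=d|\mathbb S|$. We consider a smooth metric $g=\bar g+\sigma$, with $\bar g$ Euclidean, and a smooth symmetric tensor $K$ on $\{r\ge r_0\}$. We always assume
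$$|\sigma|+r|\partial\sigma|+r^2|\mathrm{Rm}|+r|K|+r^2|\partial K|\le Cr^{-\tau},\qquad \tfrac{n-2}2<\tau\le n-2.\tag{AF}$$
For $n=3$ the bound on $\mathrm{Rm}$ is equivalent to one on $\mathrm{Ric}$. Put $\Pi=K-(\operatorname{tr}K)g$, $J=\operatorname{div}\Pi$, and
$$E(r)=\frac1{2c_n}\int_{\partial B_r}(\partial_j\sigma_{ij}-\partial_i\sigma_{jj})\frac{x^i}r,\qquad P_i(r)=\frac1{c_n}\int_{\partial B_r}\Pi_{ij}\frac{x^j}r .$$
The main theorem also assumes
$$\mathrm{Scal},J\in L^1,\qquad |\mathrm{Scal}|+|J|=o(r^{-n}),\qquad \operatorname{tr}K=o(r^{1-n}).\tag{M}$$
Then $E(r)$ and $P(r)$ converge to the ADM energy $E$ and momentum $P$. All maximal vacuum data satisfying (AF) satisfy (M).

A hypersurface $\Sigma$ *surrounds* $B_\rho$ if it is the boundary of a smooth bounded open set $\Omega\supset B_\rho$. Let $\nu,\gamma,A,H$ be its outer normal, metric, second fundamental form and mean curvature with respect to $g$. Its *expansion* is
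$$\theta=H+\operatorname{tr}_\Sigma K=H-\Pi(\nu,\nu).$$
Replacing $K$ by $-K$ gives the corresponding results for $H-\operatorname{tr}_\Sigma K$.

### Previous results

Metzger [Me, Theorem 1.1] constructed a foliation by constant expansion spheres for $n=3$. He assumes that $g$ differs from a positive mass Schwarzschild metric by $O(r^{-1})$ and that $K=O(r^{-2})$, both with small constants.

The strongest later result I know is due to Nerz [N2], also for $n=3$. He allows metrics with any $\tau>1/2$ and $E\neq0$. He assumes $K=O(r^{-2})$ and that certain integrals of $K$, including the momentum, are small. For asymptotically maximal data, his Corollary 1 requires a parity condition on $K$ and sufficiently small $P$. Both authors prove uniqueness among suitably centred surfaces whose area radius is bounded by a power of their inner radius. The foliation of Cederbaum and Sakovich [CS] needs no smallness, but it solves a different equation.

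For $K=0$, existence is due to Huisken–Yau [HY], and at optimal decay to Nerz [N1] and Eichmair–Koerber [EK]. Extending [QT] and [Ma], Eichmair and Koerber proved that for $n=3$ and $\tau>1/2$ every stable constant mean curvature (CMC) sphere surrounding a large ball is a leaf. They assume $\mathrm{Scal}\ge0$ and decay of three derivatives of $g$. When $\mathrm{Scal}$ changes sign and $\tau<1$, they require the area radius to be less than $\rho^s$, where $\rho$ is the inner radius and $s<1+\frac{3(2\tau-1)}{4(1-\tau)}$. See [EK, Theorems 12 and 14] and the 2026 survey [CM].

### New results

Write
$$\Sigma(\xi,u)=\{\xi+(1+u(\omega))\omega:\omega\in\mathbb S\},$$
and let $\Lambda$ be the space of functions $b\cdot\omega$ on $\mathbb S$, $b\in\mathbb R^n$.

**Theorem A.** *Assume (AF) and (M).*

1. *(Existence.) Suppose $|P|<|E|$, and put $m=\operatorname{sgn}(E)\sqrt{E^2-|P|^2}$. A neighbourhood of infinity is smoothly foliated by spheres $\Sigma_R=R\,\Sigma(\xi_R,u_R)$, $R>R_0$, with $\theta=d/R$. They satisfy*
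$$\|u_R\|_{C^1}+\sup|RA-\gamma|=O(R^{-\tau}),\qquad \xi_R\to\xi_*:=\frac P{E+m}.$$

2. *(Global uniqueness.) Suppose $|P|<|E|$ and let $\Theta<2$. There is $\rho_0$ such that every hypersurface which surrounds $B_{\rho_0}$, has constant expansion $h$, and satisfies*
$$|h|^d|\Sigma|\le\Theta\, d^d|\mathbb S|\tag{1.1}$$
*is a leaf $\Sigma_R$.*

3. *(Sharpness.) Suppose $|P|\ge|E|$ and $(E,P)\ne0$. If hypersurfaces of constant expansion $h_j$ satisfy (1.1) with a fixed $\Theta<2$ and surround $B_{\rho_j}$ with $\rho_j\to\infty$, then $h_j\rho_j\to0$. In particular, there is no family of solutions $R\,\Sigma(\xi_R,u_R)$ with $\theta=d/R$, $\|u_R\|_{C^1}\to0$ and $\limsup|\xi_R|<1$.*

Condition (1.1) says that $\Sigma$ has less area than two Euclidean spheres of mean curvature $h$. Nothing is assumed about its topology, stability or centre.

For complete three-dimensional data with the dominant energy condition, $|P|<E$ holds unless the data come from Minkowski space. This is the positive mass theorem with its equality case [Wi, BC], under the regularity hypotheses of those papers. The value of $\xi_*$ agrees with the one Metzger computed for York's explicit $K$ with small momentum [Me, §7].

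**Corollary B.** *Let $n=3$, and assume (AF), (M) and $|P|<|E|$. A connected surface of constant expansion surrounding a sufficiently large ball is a leaf in each of the following cases:*

* *(a) $\int H^2\le32\pi-\delta$ for a fixed $\delta>0$;*
* *(b) it is convex in Metzger's sense, $|A|^2\le4\det A$;*
* *(c) $K=0$ and it is a volume-preserving stable CMC surface, of any genus.*

Case (c) needs neither a sign of the scalar curvature nor a radius condition.

Existence follows from a criterion that does not assume (M). For arbitrary constants $E\in\mathbb R$ and $P\in\mathbb R^n$ define
$$\eta=\limsup_{r\to\infty}\Big(|E(r)-E|+|P(r)-P|+r^n\sup_{\partial B_r}(|\mathrm{Scal}|+|J|)\Big),$$
$$V(\xi)=(E-P\cdot\xi)\,\xi-\tfrac12(1-|\xi|^2)P,$$
$$T_R(\xi)=\frac1{|\mathbb S|R^2}\int_{B_R(R\xi)}\operatorname{tr}K\,(x-R\xi),\qquad V_R=V+T_R .$$
Here and below $\operatorname{tr}K$ is extended by zero to $B_{r_0}$.

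**Theorem C.** *Let $D$ be the closed ball of centre $\xi_0$ and radius $\delta>0$, with $\kappa:=1-|\xi_0|-\delta>0$. Let $M$ be an invertible matrix. There is $\eta_0(n,D,M)>0$ with the following property. Suppose (AF) holds, $\eta<\eta_0$, and for all large $R$ we have on $D$*
$$\|M^{-1}DV_R-I\|\le\tfrac12,\qquad|M^{-1}V_R(\xi_0)|\le\tfrac\delta4,\qquad|M^{-1}R\,\partial_RV_R|\le\tfrac\kappa4.\tag{1.2}$$
*Then a neighbourhood of infinity is smoothly foliated by spheres $\Sigma_R=R\,\Sigma(\xi_R,u_R)$ with $\theta=d/R$, $\xi_R\in D$ and $\|u_R\|_{C^1}+\sup|RA-\gamma|=O(R^{-\tau})$.*

*Moreover, there is $\delta_1>0$ such that, for large $R$, $\Sigma_R$ is the only solution $R\,\Sigma(\xi,u)$ of $\theta=d/R$ with $\xi\in D$, $u\perp\Lambda$ and $\|u\|_{C^1}\le\delta_1$.*

Theorem C contains Metzger's existence theorem, in which $\mathrm{Scal}$ and $J$ need not be integrable. Take $E$ to be his mass parameter, $P=0$, $M=EI$ and $D=\overline{B_{1/2}}$. Then $\eta$, $T_R$, $DT_R$ and $R\partial_RT_R$ are bounded by a multiple of his small constant. Section 8 shows that Theorem A(2) is false without a hypothesis on $\operatorname{tr}K$.

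### Method

Lyapunov–Schmidt reduction is used for CMC spheres in [Ye, BE, EK], and the conversion of the mean curvature flux into a mass integral follows [EK]. We add two main ingredients.

First, we pair the momentum constraint with conformal Killing fields, a device familiar from the study of the constraints [BO]. This evaluates the relevant integrals of $K$ in terms of $P$ and $\operatorname{tr}K$, so they need not be small.

Second, we prove a curvature estimate in $L^{2d/n}$. It controls all errors, however far off centre the surface is.

## 2. The balancing formula

Let $N,\bar A,\bar H$ be the Euclidean normal, second fundamental form and mean curvature. Integrals in this section are Euclidean. Put $U^i=g^{jk}\Gamma^i_{jk}-g^{ij}\Gamma^k_{kj}$. By (AF),
$$\begin{aligned}U^i&=\partial_j\sigma_{ij}-\partial_i\sigma_{jj}+O(r^{-1-2\tau}),&\partial_iU^i&=\mathrm{Scal}+O(r^{-2-2\tau}),\\ \Pi_{ii}&=-d\operatorname{tr}K+O(r^{-1-2\tau}),&\partial_i\Pi_{ij}&=J_j+O(r^{-2-2\tau}).\end{aligned}\tag{2.1}$$
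Regarding $N$ as a covector, we have exactly
$$H=|N|_g^{-1}\gamma^{\alpha\beta}(\bar A_{\alpha\beta}-\Gamma^k_{\alpha\beta}N_k).\tag{2.2}$$
Expanding in $\sigma$ gives
$$H=\bar H-\tfrac12\big(U\cdot N+\bar A\cdot\sigma+\operatorname{div}_\Sigma(\sigma N)^\top\big)+O(r^{-1-2\tau}+r^{-2\tau}|\bar A|).\tag{2.3}$$

Let $\Sigma=\partial\Omega$ with $B_\rho\subset\Omega\subset B_{3R}$, where $\rho=\min_\Sigma r$. Let $|\xi|\le2$ and $z=x/R-\xi$. We write $X\approx X'$ if
$$|X-X'|\le C(n)\Big(\eta+\int_{\Omega\setminus B_\rho}(|\mathrm{Scal}|+|J|)\Big)+o(1),$$
where $o(1)\to0$ as $\rho\to\infty$, uniformly in $R$, $\xi$ and $\Omega$.

**Lemma 1.** *Let $|b|\le1$. Let $Y$ be a Euclidean conformal Killing field whose coefficients, as a polynomial in $z$, are bounded by $C(n)$. Then*
$$\int_\Sigma U\cdot N\approx2c_nE,\tag{2.4}$$
$$\int_\Sigma\Big((b\cdot z)U+\frac{\sigma_{ii}b-\sigma b}R\Big)\cdot N\approx-2c_nE\,b\cdot\xi,\tag{2.5}$$
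$$\int_\Sigma\Pi(Y,N)\approx c_nP\cdot Y|_{x=0}-\frac dn\int_\Omega\operatorname{tr}K\operatorname{div}Y.\tag{2.6}$$

*Proof.* The divergence theorem on $\Omega\setminus B_\rho$ and (2.1) give (2.4), and also (2.6) for constant $Y$.

The field $(b\cdot x)U+\sigma_{ii}b-\sigma b$ has divergence $(b\cdot x)\mathrm{Scal}+O(r^{-1-2\tau})$. Integrating over $\Omega\setminus B_{r_0}$, its flux through $\Sigma$ is at most $R(C(n)\eta+o(1))$ in absolute value, because $n-1-2\tau<1$. Together with (2.4), this gives (2.5).

Finally, $Y'=Y-Y|_{x=0}$ satisfies $|Y'|\le C(n)r/R$. The conformal Killing equation gives
$$\partial_i(\Pi_{ij}Y'_j)=J(Y')-\tfrac dn\operatorname{tr}K\operatorname{div}Y+O(R^{-1}r^{-1-2\tau}).$$
Integrate over $\Omega\setminus B_{r_0}$ in the same way. ∎

We will use the conformal Killing field
$$Y_b=(b\cdot z)z+\tfrac12(1-|z|^2)b,\qquad \operatorname{div}Y_b=\tfrac nR\,b\cdot z .$$

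**Proposition 2.** *There is $\delta_2(n)>0$ with the following property. Let $\Sigma=R\,\Sigma(\xi,u)$ surround $B_\rho$, where $\rho=\min_\Sigma r$, $u\perp\Lambda$ and $\|u\|_{C^1}\le\delta_2$. Suppose $|\theta-d/R|\le Cr^{-1-\tau}$ on $\Sigma$, for a fixed $C$. Then*
$$\frac1{c_n}\int_\Sigma\Big(\theta-\frac dR\Big)N\approx V(\xi)+\frac1{|\mathbb S|R}\int_\Omega\operatorname{tr}K\;z .$$

No lower bound on $\rho/R$ is assumed.

*Proof.* Since $0\in\Omega$, we have $|\xi|\le2$ and $\Omega\subset B_{3R}$. Put
$$S=\bar A-R^{-1}I,\qquad W=N-z,\qquad p=\frac{2d}n,\qquad p'=\frac{2d}{n-2}.$$
The exponent $p'$ is both the Hölder conjugate of $p$ and its Sobolev conjugate in dimension $d$.

The operator $L_0=-\Delta_{\mathbb S}-d$ has kernel $\Lambda$. The Euclidean mean curvature of $\Sigma(\xi,u)$ is
$$d+L_0u+O\big(\|u\|_{C^1}(|u|+|\nabla u|+|\nabla^2u|)\big).\tag{2.7}$$
On $\Sigma(\xi,u)$ we also have $|S|\le C(|u|+|\nabla u|+|\nabla^2u|)$ and $|W|\le C(|u|+|\nabla u|)$. For small $\delta_2$, the estimate $\|u\|_{W^{2,p}}\le C\|L_0u\|_{L^p}$ and Sobolev's inequality therefore give
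$$\|S\|_{L^p(\Sigma)}+\|W\|_{L^{p'}(\Sigma)}\le C\|\bar H-d/R\|_{L^p(\Sigma)}.$$
All three terms scale like $R^{(n-2)/2}$, so $C$ is independent of $R$.

By (2.2) and $r\le3R$,
$$|\bar H-d/R|\le Cr^{-1-\tau}+C\rho^{-\tau}|S|.$$
The last term can be absorbed for large $\rho$. Since $\|u\|_{C^1}\le\delta_2$, we have $|\Sigma\cap B_s|\le Cs^d$ for all $s$. Hence $\int_\Sigma r^{-\beta}\le C\rho^{d-\beta}$ for $\beta>d$, and so
$$\|S\|_{L^p}+\|W\|_{L^{p'}}+\|r^{-1-\tau}\|_{L^p}+\|r^{-\tau}\|_{L^{p'}}\le C\rho^{\frac{n-2}2-\tau}.$$
By Hölder's inequality,
$$\int_\Sigma\big(r^{-\tau}|S|+r^{-1-\tau}|W|+r^{-1-2\tau}\big)\le C\rho^{n-2-2\tau}=o(1).\tag{2.8}$$

Multiply (2.3) by $b\cdot N$ and integrate by parts. Since $\int N=\int\bar HN=0$,
$$\int_\Sigma\Big(H-\frac dR\Big)b\cdot N=-\frac12\int_\Sigma\Big((b\cdot N)(U\cdot N+\bar A\cdot\sigma)-\sigma(N,\bar Ab^\top)\Big)+o(1).$$
By (2.8) we may replace $\bar A$ by $I/R$, and the factor $b\cdot N$ in front of $U\cdot N$ by $b\cdot z$. The integrand then becomes that of (2.5). Thus the left side is $\approx c_nE\,b\cdot\xi$.

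On $\Sigma$ we have $Y_b=(b\cdot N)N+O(|W|)$. By (2.8) and (2.6),
$$\int_\Sigma\Pi(N,N)\,b\cdot N\approx c_n\Big((b\cdot\xi)(P\cdot\xi)+\tfrac12(1-|\xi|^2)P\cdot b\Big)-\frac dR\int_\Omega\operatorname{tr}K\;b\cdot z .$$
Subtract, using $\Pi(\nu,\nu)=\Pi(N,N)+O(r^{-1-2\tau})$. ∎

## 3. Reduction to finite dimensions

In Sections 3–5 we fix $D$ as in Theorem C, take $\xi\in D$, and put $\varepsilon=R^{-\tau}$. Note that $R^{n-2}\varepsilon^2\to0$.

We use the rescaled data $g_{ij}(Ry)$ and $RK_{ij}(Ry)$, for which the equation is $\theta=d$. On $\{\kappa/2\le|y|\le3\}$ the quantities $\sigma,\partial\sigma,\mathrm{Rm},K,\partial K$ are $O(\varepsilon)$. We write $\mathcal E$ for any quantity bounded by $C(n,D)\eta+o(1)$ as $R\to\infty$. For surfaces in this annulus, the error in the relation $\approx$ is of this form.

The variation of $\theta$ along a vector field $Z$ is $L(g(Z,\nu))+Z^\top\theta$, where
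$$L\varphi=-\Delta_\gamma\varphi-\big(|A|^2+\mathrm{Ric}(\nu,\nu)+(\nabla_\nu\Pi)(\nu,\nu)\big)\varphi+2\Pi(\nu,\nabla\varphi).\tag{3.1}$$
We pull everything back to $\mathbb S$, whose round metric is $\gamma_0$. Fix $q>d$. If $\|u\|_{W^{2,2q}}=O(\varepsilon)$, then
$$\|\gamma-\gamma_0\|_{W^{1,2q}}+\|A-\gamma\|_{L^{2q}}=O(\varepsilon).$$
Hölder's and Sobolev's inequalities then give
$$\|L-L_0\|_{W^{2,q}\to L^q}+\|L-L_0\|_{H^1\to H^{-1}}=O(\varepsilon).\tag{3.2}$$
Let $Q$ be the $L^2(\mathbb S)$-projection onto $\Lambda^\perp$, and let $\theta(\xi,u)$ be the expansion of $\Sigma(\xi,u)$.

**Lemma 3.** *There is $\delta_1>0$ such that, for large $R$ and $\xi\in D$, the equation $Q(\theta(\xi,u)-d)=0$ has exactly one smooth solution $u\perp\Lambda$ with $\|u\|_{C^1}\le\delta_1$. It depends smoothly on $(\xi,R)$, and $\|u\|_{W^{2,2q}}=O(\varepsilon)$.*

*Proof.* Solutions are the fixed points of $\Phi(u)=u-L_0^{-1}Q(\theta(\xi,u)-d)$ in $W^{2,2q}\cap\Lambda^\perp$. By (2.2) and (2.7),
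$$\|\Phi(u)\|_{W^{2,2q}}\le C_1\varepsilon+C(\varepsilon+\|u\|_{C^1})\|u\|_{W^{2,2q}}.$$
So $\Phi$ preserves the closed ball $\mathcal B$ of radius $2C_1\varepsilon$. Also, every fixed point with small $C^1$ norm lies in $\mathcal B$.

We show that $\Phi$ contracts $\mathcal B$ in the $H^1$ norm. This avoids bounds on $\partial^2g$, which we have not assumed. For smooth $u\in\mathcal B$,
$$D_u\theta[v]=L\big(g(\omega,\nu)v\big)+v\,\omega^\top(\theta-d).$$
Here $g(\omega,\nu)-1$ and the vector field $\omega^\top$ are $O(\varepsilon)$ in $W^{1,2q}$, and $\theta-d$ is $O(\varepsilon)$ in $L^{2q}$. Pair with a test function and integrate the last term by parts. With (3.2) this gives
$$\|D_u\theta-L_0\|_{H^1\to H^{-1}}=O(\varepsilon).$$
By approximation this holds on all of $\mathcal B$. The set $\mathcal B$ is convex and closed in $H^1$, so $\Phi$ has a unique fixed point in it. The fixed point is smooth by elliptic regularity.

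Finally, $QD_u\theta:W^{2,2q}\cap\Lambda^\perp\to L^{2q}\cap\Lambda^\perp$ differs from $L_0$ by a small operator plus a compact one. It is injective by the $H^1$ estimate, hence invertible. The implicit function theorem gives smooth dependence. ∎

For this solution $u$, define $F_R(\xi)\in\mathbb R^n$ by
$$\theta(\xi,u)-d=nd\,R^{2-n}F_R(\xi)\cdot\omega .$$
The left side is $O(\varepsilon)$, so Proposition 2 applies. The flux on the left of that proposition equals $F_R(\xi)+O(R^{n-2}\varepsilon^2)$. Replacing $\Omega$ by $B_R(R\xi)$ also costs $O(R^{n-2}\varepsilon^2)$. Hence
$$F_R=V_R+\mathcal E\quad\text{uniformly on }D.\tag{3.3}$$

## 4. The linearized equation

In this section $F_R(\xi)=0$, so $\Sigma=\Sigma(\xi,u)$ has $\theta=d$. We will use
$$DV(\xi)c=(E-P\cdot\xi)c+(\xi\cdot c)P-(P\cdot c)\xi.\tag{4.1}$$

**Lemma 4.** *Let $f=b\cdot\omega$ and $\varphi=a+c\cdot\omega$, with $|a|,|b|,|c|\le1$. Then*
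$$\frac{R^{n-2}}{c_n}\int_\Sigma f\,(L\varphi+ad)=b\cdot\Big(DV_R(\xi)(c-a\xi)+aR\,\partial_RV_R(\xi)+aV_R(\xi)\Big)+\mathcal E,$$
*where the integral is taken with respect to $\gamma$.*

*Proof.* **Step 1: rewriting $L$.** Let $\zeta=\Pi(\nu,\cdot)^\top$ and $\beta=\Pi(\nu,\nu)=H-d$. The Gauss equation and the definition of $J$ give
$$|A|^2+\mathrm{Ric}(\nu,\nu)=\tfrac12(\mathrm{Scal}-\mathrm{Scal}_\gamma+H^2+|A|^2),$$
$$(\nabla_\nu\Pi)(\nu,\nu)=J(\nu)-\operatorname{div}_\gamma\zeta+A\cdot\Pi-H\beta .$$
Up to errors that are $O(\varepsilon^2)$ in $L^1$,
$$\tfrac12(H^2+|A|^2)=\tfrac12nd+n\beta,\qquad A\cdot\Pi-H\beta=-d\operatorname{tr}K-n\beta .$$
The terms $n\beta$ cancel in (3.1). Integration by parts gives
$$\begin{aligned}\int f(L\varphi+ad)={}&\mathcal I(\gamma)+\int\zeta(f\nabla\varphi-\varphi\nabla f)\\&+\int f\varphi\big(d\operatorname{tr}K-\tfrac12\mathrm{Scal}-J(\nu)\big)+O(\varepsilon^2),\end{aligned}\tag{4.2}$$
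where
$$\mathcal I(\gamma)=\int_{(\mathbb S,\gamma)}\Big(\langle\nabla f,\nabla\varphi\rangle+\tfrac12(\mathrm{Scal}_\gamma-nd)f\varphi+ad\,f\Big).$$

**Step 2: the intrinsic term.** After one integration by parts, $\mathcal I$ is a smooth function of $\gamma\in W^{1,2q}$ near $\gamma_0$, and $\mathcal I(\gamma_0)=0$. The variation of scalar curvature at $\gamma_0$ in the direction $k$ is
$$\operatorname{div}\operatorname{div}k-\Delta\operatorname{tr}k-(d-1)\operatorname{tr}k.$$
On the round sphere, $\nabla^2f=-f\gamma_0$ and $|\nabla f|^2+f^2=|b|^2$.

If $c=0$, then $\mathcal I=\frac a2\int(\mathrm{Scal}_\gamma-d(d-1))f$, and
$$D\mathcal I[k]=\frac a2\int\big(k\cdot\nabla^2f-(\Delta f+(d-1)f)\operatorname{tr}k\big)=0 .$$
If $\varphi=f$, then
$$\begin{aligned}D\mathcal I[k]&=\int\Big(-k(\nabla f,\nabla f)+\tfrac12k\cdot\nabla^2(f^2)+\tfrac12\big(|\nabla f|^2-\Delta(f^2)-(2d-1)f^2\big)\operatorname{tr}k\Big)\\&=-\frac{|b|^2}2\int\operatorname{tr}k .\end{aligned}$$
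By linearity and polarization,
$$\mathcal I(\gamma)=(b\cdot c)(|\mathbb S|-|\Sigma|_g)+O(\varepsilon^2).$$

Up to $O(\varepsilon^2)$, integrating (2.7) and (2.3) gives
$$\int(\bar H-d)=|\mathbb S|-|\Sigma|_{\bar g},\qquad\int(H-\bar H)=-\frac12\int U\cdot N+|\Sigma|_{\bar g}-|\Sigma|_g .$$
Therefore
$$\mathcal I(\gamma)=(b\cdot c)\int\big(\tfrac12U\cdot N+\beta\big)+O(\varepsilon^2).$$

**Step 3: the fluxes.** On $\Sigma$, the vector $(b\cdot c)\nu+f\nabla\varphi-\varphi\nabla f$ differs by $O(\varepsilon)$ from the conformal Killing field
$$Y=(b\cdot c)z+(b\cdot z)c-(c\cdot z)b+a(Y_b-b).$$
Insert this and Step 2 into (4.2), undo the scaling, and apply (2.4) and (2.6). The terms with $\mathrm{Scal}$ and $J$ contribute $\mathcal E$. The bounds on $K$ and $\partial K$ allow us to replace $\Omega$ by $B=B_R(R\xi)$, and $\Sigma$ by $\partial B$, in the terms with $\operatorname{tr}K$, at a cost $O(R^{n-2}\varepsilon^2)$. The left side of the lemma thus equals
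$$E\,b\cdot c+P\cdot Y|_{z=-\xi}+\frac1{|\mathbb S|}\Big(\int_{\partial B}f\varphi\operatorname{tr}K-\frac1R\int_B(b\cdot c+a\,b\cdot z)\operatorname{tr}K\Big)+\mathcal E .$$
By (4.1), the first two terms sum to $b\cdot(DV(c-a\xi)+aV)$. Now differentiate the definition of $T_R$, moving the centre $R\xi$ with velocity $Rc$ and the radius with velocity $aR$. This shows that the third term is $b\cdot(DT_R(c-a\xi)+aR\partial_RT_R+aT_R)$. ∎

**Lemma 5.** *Assume (1.2). Suppose $L\varphi+ad=nd\,R^{2-n}w\cdot\omega$ for a smooth function $\varphi$, $a\in\mathbb R$ and $w\in\mathbb R^n$. Write $\varphi=a+c\cdot\omega+\psi$ with $\psi\perp\Lambda$. Then*
$$\|\psi\|_{W^{2,q}}\le C\varepsilon(|a|+|c|),\qquad w=DV_R(\xi)(c-a\xi)+aR\,\partial_RV_R(\xi)+(|a|+|c|)\mathcal E .$$

*Proof.* Since $L_0(a+c\cdot\omega)=-ad$, we have $L_0\psi=-Q(L-L_0)\varphi$. The first estimate follows from (3.2).

Since $\int_{\mathbb S}fL_0\psi=0$, it follows that $\int_\Sigma fL\psi=O(\varepsilon^2)(|a|+|c|)$. Test the equation with $f$. Then use Lemma 4, the identity $\int_{\mathbb S}\omega\otimes\omega=\frac{|\mathbb S|}nI$, and $V_R(\xi)=\mathcal E$, which follows from (3.3). ∎

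## 5. Existence

*Proof of Theorem C.* Take $\eta_0$ small and $R$ large.

**The map $F_R$ has exactly one zero.** By (1.2) and (3.3), $|M^{-1}F_R(\xi)-(\xi-\xi_0)|<\delta$ on $\partial D$. So $M^{-1}F_R$ has degree one on $D$.

Let $\xi$ be a zero, and differentiate the family of Lemma 3 in a unit direction $e$. The normal speed is $\varphi=g(e+v\omega,\nu)$ with $v\perp\Lambda$. Since $\theta$ is constant at $\xi$,
$$L\varphi=nd\,R^{2-n}(DF_R\,e)\cdot\omega .$$
Pointwise, $\varphi=e\cdot\omega+v+O(\varepsilon)(1+|v|)$. Comparing with the decomposition in Lemma 5, for $a=0$, gives $\|v\|_{L^2}=O(\varepsilon)$ and $c=e+O(\varepsilon)$. Hence $DF_R=DV_R+\mathcal E$ at $\xi$.

So $M^{-1}F_R$ has positive Jacobian determinant at every zero. There is therefore exactly one zero $\xi_R$, and it is smooth in $R$. Together with Lemma 3, this gives $\Sigma_R$ and the uniqueness statement.

**The spheres foliate.** The surfaces $R^{-1}\Sigma_{tR}$ have expansion $d/t$. Their normal speed at $t=1$ therefore solves $L\varphi+d=0$. Lemma 5 with $a=1$ and $w=0$, together with (1.2), gives
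$$\varphi=1+c\cdot\omega+O(\varepsilon)(1+|c|),\qquad|c-\xi_R|\le\tfrac\kappa2+2\|M^{-1}\|(1+|c|)|\mathcal E| .$$
Since $|\xi_R|\le1-\kappa$, we get $|c|\le1-\kappa/4$, and so $\varphi>0$. The enclosed regions increase strictly and contain $B_{\kappa R/2}$. Hence the $\Sigma_R$ smoothly foliate a neighbourhood of infinity.

**The curvature bound.** In the rescaled picture let $\hat A=A-\gamma$. By the Codazzi equations, the curl of $\hat A$ is $O(\varepsilon)$, and
$$\operatorname{div}\hat A=\nabla(\Pi(\nu,\nu))+O(\varepsilon)=O(\varepsilon(1+|A|)).$$
In local coordinates this is a div–curl system for each row of $\hat A$. Its leading coefficients are uniformly close to those for $\gamma_0$. Its lower order terms are bounded by $C(1+|\partial\gamma|)|\hat A|$, which is $O(\varepsilon)$ in $L^q$. The $L^q$ estimate for such systems gives $\|\hat A\|_{W^{1,q}}=O(\varepsilon)$, hence $\sup|\hat A|=O(\varepsilon)$. ∎

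*Proof of Theorem A(1).* We first find the zeros of $V$ when $(E,P)\neq0$. Suppose $V(\xi)=0$ and $|\xi|<1$. Then $P$ is a multiple of $\xi$, and the equation becomes
$$2E\xi=(1+|\xi|^2)P.$$
This has a solution in the open unit ball if and only if $|P|<|E|$, and the solution is then $\xi_*$. On the unit sphere, $V=(E-P\cdot\xi)\xi$. Thus:

> **(Z)** If $|P|<|E|$, then $\xi_*$ is the only zero of $V$ in the closed unit ball. If $|P|\ge|E|$ and $(E,P)\neq0$, then $V$ has no zero in the open unit ball.

Since $P\cdot\xi_*=E-m$, formula (4.1) gives $DV(\xi_*)=mI$. Under (M) we have $\eta=0$. Moreover $T_R$, $DT_R$ and $R\partial_RT_R$ tend to zero locally uniformly in the open unit ball, because $\operatorname{tr}K=o(r^{1-n})$.

So Theorem C applies with $M=mI$ and $D$ a small ball centred at $\xi_*$. By (3.3), $V(\xi_R)\to0$, and hence $\xi_R\to\xi_*$. ∎

## 6. Solutions of small area are nearly round

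**Proposition 6.** *Assume (AF). Let $\Sigma_j=\partial\Omega_j$ surround $B_{\rho_j}$, where $\rho_j=\min_{\Sigma_j}r\to\infty$. Suppose $\Sigma_j$ has constant expansion $h_j$ and satisfies (1.1) with a fixed $\Theta<2$. Then, along a subsequence, $h_j>0$, $R_j=d/h_j\to\infty$, and*
$$\Sigma_j=R_j\,\Sigma(\xi_j,u_j),\qquad u_j\perp\Lambda,\qquad\|u_j\|_{C^1}\to0,\qquad\xi_j\to\xi,\quad|\xi|\le1 .$$

We need the smooth case of Allard's theorem for metrics that converge only in $C^1$. We recall its proof by White's blow-up argument [Wh]. Let $\alpha$ be the volume of the unit $d$-ball.

**Lemma 7.** *Let $g_j\to\bar g$ in $C^1_{\rm loc}(O)$, with $O\subset\mathbb R^n$ open. Let $\Gamma_j$ be smooth properly embedded hypersurfaces in $O$ with locally uniformly bounded $g_j$-mean curvature.*

*(a) For $x\in\Gamma_j$, let $B^x_t$ be the ball about $x$ for the constant metric $g_j(x)$. For $t\le t_0$, the function $e^{Ct}t^{-d}|\Gamma_j\cap B_t^x|$ is nondecreasing and at least $\alpha$. The constants $C,t_0$ depend only on the local bounds.*

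*(b) If the area measures converge to that of a smooth properly embedded hypersurface, then $\Gamma_j$ converges to it locally as a single $C^1$ graph.*

*Proof.* Let $\mu(t)=|\Gamma_j\cap B^x_t|$. The first variation formula for the field $y-x$ gives $(d-Ct)\mu\le t(1+Ct)\mu'$. This proves (a).

In case (b), part (a) gives local Hausdorff convergence. It also shows that area ratios at scales tending to zero tend to $\alpha$, locally uniformly in the centre.

Let $\varrho_j(x)$ be the supremum of the $t\le 1$ for which $\Gamma_j\cap B_t(x)$ is a single graph over $T_x\Gamma_j$ with $t^{1/2}[\nabla u]_{C^{1/2}}\le1/10$. Suppose $\varrho_j$ is not locally bounded below. Maximize $\operatorname{dist}(x,\partial O')/\varrho_j(x)$ on a suitable $O'\Subset O$, and rescale by $\varrho_j$ about the maximum point. Then $\varrho_j=1$ at the origin, and $\varrho_j\ge1/2$ on balls exhausting $\mathbb R^n$.

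The graph equations have uniformly Hölder coefficients, and their right sides tend uniformly to zero. Interior $W^{2,q}$ estimates for large $q$ give subsequential $C^{1,3/4}$ convergence to a complete minimal hypersurface. Its area ratios equal $\alpha$, so it is a hyperplane of multiplicity one. This contradicts $\varrho_j(0)=1$. The resulting local $C^{1,1/2}$ bounds prove (b). ∎

*Proof of Proposition 6.* We pass to subsequences freely and often omit $j$.

Coordinate spheres have expansion $(d+O(r^{-\tau}))/r$. Comparison at the points of $\Sigma$ farthest from and nearest to the origin gives $0<h\le2d/\rho$. Thus $R\ge\rho/2$.

**Step 1: area growth.** Let $\mu(s)=|\Sigma\cap B_s|_g$ and $X=(1+C_1r^{-\tau})x$. Since $\tau<d$, we can fix $C_1$ so that, for large $\rho$,
$$\operatorname{div}_\Sigma X-Hg(X,\nu)\ge d+(C_1(d-\tau)-C)r^{-\tau}-Chr\ge d-Chr .$$
Integrating over $\Sigma\cap B_s$ gives $(d-Chs)\mu\le s(1+Cs^{-\tau})\mu'$ for almost every $s$. After enlarging $C$,
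$$e^{C(hs-s^{-\tau})}s^{-d}\mu(s)\ \text{ is nondecreasing for }s\ge\rho .\tag{6.1}$$
With (1.1), this gives $\mu(s)\le Cs^d$ for all $s$. Lemma 7(a), applied to $\Sigma/\rho$ at a nearest point, gives $\mu(2\rho)\ge c\rho^d$. Hence
$$\mu(s)\ge cs^d\qquad(2\rho\le s\le4R).\tag{6.2}$$

**Step 2: convergence to one ball.** We adapt the Montiel–Ros argument [MR]; compare also [JN]. In this step we rescale by $R$, so that $\theta=d$.

The first variation formula for the position field, followed by the divergence theorem, gives $|\Sigma|=(1+o(1))\,n|\Omega|$. By (1.1) and the isoperimetric inequality, we may assume that both sides tend to some $a\in[|\mathbb S|,2|\mathbb S|)$. In particular $\Omega$ has inradius less than $2$.

For $y\in\Sigma$, let $\ell(y)$ be the radius of the largest Euclidean ball in $\Omega$ tangent to $\Sigma$ at $y$. The map $(y,s)\mapsto y-sN$, $0<s<\ell(y)$, is injective and covers $\Omega$ up to a null set. Its Jacobian is $\mathcal J=\det(I-s\bar A)$. Set $\mathcal J=0$ for $s\ge\ell(y)$.

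By (2.2), $H=G\cdot\bar A+O(|\partial\sigma|)$ with $G=I+O(|\sigma|)$. For $s<\ell(y)$ the matrix $I-s\bar A$ is nonnegative, so its trace is at most $(1+C|\sigma|)\,G\cdot(I-s\bar A)$. The arithmetic–geometric mean inequality gives
$$0\le\mathcal J\le\big((1-s)_++e\big)^d,\qquad e=C(|\sigma|+|\partial\sigma|+|K|).$$
By the area bounds of Step 1, $\int_\Sigma e^d\le C\rho^{-\tau d}\to0$. Both $\int_\Sigma\int_0^2\mathcal J=|\Omega|$ and $\int_\Sigma\int_0^2(1-s)_+^d$ tend to $a/n$. Therefore
$$\int_\Sigma\int_0^2\big|\mathcal J-(1-s)^d_+\big|\to0 .$$
This has two consequences.

* For each $t\in(0,1)$, the volume of $\{y\in\Omega:\operatorname{dist}(y,\Sigma)>t\}$ tends to $a(1-t)^n/n$.
* There are $t_j\uparrow1$ such that $\Sigma'_j=\{\ell>t_j\}$ satisfies $|\Sigma_j\setminus\Sigma_j'|\to0$.

The set of centres $\{y-t_jN:y\in\Sigma'_j\}$ has diameter tending to zero. Otherwise, for a fixed $t$ close to $1$, the set $\{\operatorname{dist}>t\}$ would contain two disjoint balls of radius $t_j-t$. That would force $a\ge2|\mathbb S|$.

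Let $\xi_j$ be one of these centres. Then $B_{t_j}(\xi_j)\subset\Omega$. Also $B_{1+o(1)}(\xi_j)$ contains the points $y-sN$ with $y\in\Sigma_j'$ and $0\le s\le1$, and these fill $\Omega$ up to volume $o(1)$. Hence $|\Omega\,\triangle\, B_1(\xi_j)|\to0$ and $a=|\mathbb S|$.

By (6.2) with $s=4R$, the $\xi_j$ are bounded, so we may assume $\xi_j\to\xi$. The sets converge in $L^1$ and their perimeters converge. Hence the area measures converge to that of $\partial B_1(\xi)$, with no loss of mass. By Lemma 7, the rescaled surfaces stay bounded and converge to $\partial B_1(\xi)$ in $C^1$ away from the origin.

If $\rho/R$ is bounded below, this is global $C^1$ convergence. In Steps 3 and 4 we assume $\rho/R\to0$ and return to the original scale. By (6.2), in this case $0\in\partial B_1(\xi)$.

**Step 3: flatness at intermediate scales.** Let $\rho_j\le s_j=o(R_j)$. The limiting sphere has density one at the origin. So (6.1) shows that any varifold limit of $\Sigma_j/s_j$ has mass at most $\alpha t^d$ in $B_t$, for all $t$. The limit is nonzero by (6.2).

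The limit is stationary away from the origin. It is then stationary everywhere, by the mass bound and $d\ge2$. By Lemma 7(a), its density is at least one on its support away from the origin. The equality case of the monotonicity formula [Si, §§17, 19, 42] shows that it is a hyperplane of multiplicity one.

By Lemma 7(b), the convergence is in $C^1_{\rm loc}(\mathbb R^n\setminus\{0\})$. By (6.2), the hyperplane has distance at most $2\lim\rho_j/s_j$ from the origin.

Let $\operatorname{osc}(s)$ be the oscillation of $N$ on $\Sigma\cap B_s$. The choice $s_j=\rho_j$ gives $\operatorname{osc}(100\rho)\to0$. Arguing by contradiction, we also obtain the following.

> For each $\epsilon>0$ there is $\lambda\in(0,\epsilon)$ such that the following holds for large $j$ and $100\rho\le s\le\lambda R$. The set $\Sigma\cap\{s/2\le r\le10s\}$ is a single graph, with $|v|/s+|\nabla v|\le\epsilon$, over a hyperplane at distance at most $s/50$ from the origin.

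**Step 4: these hyperplanes do not rotate.** Let $\delta_0(n)$ be small, and let $\epsilon\ll\delta_0$. For large $j$ and $100\rho\le s\le\lambda R$, we claim that
$$\operatorname{osc}(s)\le\delta_0\quad\Longrightarrow\quad\operatorname{osc}(2s)\le C(\epsilon+\rho^{-\tau}).\tag{6.3}$$

Let $x'$ be the component of $x$ parallel to the hyperplane of Step 3. By hypothesis, $N$ is within $2\delta_0$ of a normal of this hyperplane on $\Sigma\cap B_{10s}$. So projection from $\Sigma\cap B_{10s}\cap\{|x'|<8s\}$ to the disc $\{|x'|<8s\}$ is a proper local diffeomorphism. It has one sheet over $|x'|\ge s$. This piece of $\Sigma$ is therefore the graph of a function $v$ on the whole disc, with $|\nabla v|\le C\delta_0$.

Let $w=\chi v$, where $\chi$ is a standard cutoff supported in the disc and equal to one for $|x'|\le4s$. On $\Sigma$ we have $r\ge(\rho+|x'|)/2$, and $h\le d\epsilon/s$. So (2.2) gives, on all of $\mathbb R^d$,
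$$\Delta w=\mathsf B\cdot\nabla^2w+f_1+f_2,$$
where
$$|\mathsf B|\le C\delta_0,\qquad|f_1|\le C(\rho+|x'|)^{-1-\tau},\qquad|f_2|\le C\epsilon s^{-1}\mathbf 1_{\{|x'|<8s\}} .$$

Take $p=2d/n<d<q$ as before. The operator $\nabla^2\Delta^{-1}$ is bounded on $L^p$ and on $L^q$. For small $\delta_0$, a Neumann series therefore gives $\Delta w=\tilde f_1+\tilde f_2$, with $\|\tilde f_i\|\le2\|f_i\|$ in both norms. For every $t>0$, Hölder's inequality gives
$$\big\||x'|^{1-d}*|f|\big\|_\infty\le C\big(t^{1-d/q}\|f\|_{L^q}+t^{1-d/p}\|f\|_{L^p}\big).$$
Use $t=\rho$ for $\tilde f_1$, noting that $(1+\tau)p>d$, and $t=s$ for $\tilde f_2$. The result is $|\nabla w|\le C(\rho^{-\tau}+\epsilon)$, which proves (6.3).

The right side of (6.3) is less than $\delta_0$. Induction over $s=2^k\cdot100\rho$ therefore gives $\operatorname{osc}(\lambda R)\le C(\epsilon+\rho^{-\tau})$.

**Step 5: conclusion.** Since $\epsilon$ is arbitrary, Steps 2 and 4 show that $N-(x/R-\xi)\to0$ uniformly on $\Sigma$. Radial projection from $R\xi$ is then a covering of $\mathbb S$, and it has one sheet by Step 2. So $\Sigma=R\,\Sigma(\xi,u)$ with $\|u\|_{C^1}\to0$. We have $|\xi|\le1$ because $0\in\Omega$.

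With respect to a nearby centre $\xi+c$, the graph function is $-c\cdot\omega+O(|c|^2+\|u\|_\infty)$. By Brouwer's theorem, some $c=O(\|u\|_\infty)$ makes it orthogonal to $\Lambda$. Its $C^1$ norm still tends to zero. ∎

## 7. Uniqueness and sharpness

*Proof of Theorem A(2) and (3).* Take any sequence as in Proposition 6, and apply Proposition 2 to it. The left side vanishes. Under (M), the error tends to zero, and so does $R^{-1}\int_{B_{3R}}|\operatorname{tr}K|$. Hence $V(\xi)=0$.

If $|P|<|E|$, then $\xi=\xi_*$ by (Z). The uniqueness statement of Theorem C gives $\Sigma_j=\Sigma_{R_j}$ for large $j$. So there is no sequence of counterexamples to (2) with $\rho_j\to\infty$.

If $|P|\ge|E|$ and $(E,P)\ne0$, then (Z) gives $|\xi|=1$, so $\rho_j/R_j\to0$. This applies to every subsequence, which proves (3). ∎

*Proof of Corollary B.* We first recall the argument of [HY, Lemma 5.2]. With $w=g(x,\nu)/r^2$, the first variation formula for $r^{-\beta}x$ reads
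$$\int_\Sigma\big((2-\beta)r^{-\beta}+\beta r^{2-\beta}w^2+O(r^{-\beta-\tau})\big)=\int_\Sigma r^{2-\beta}Hw .$$
The choice $\beta=2$ gives $\int w^2\le\int H^2+C\int r^{-2-\tau}$. The choice $\beta=2+\tau$ then gives $\int r^{-2-\tau}\le C\rho^{-\tau}\int H^2$ for large $\rho$. Hence
$$\int_\Sigma(|\mathrm{Rm}|+|K|^2)\le C\rho^{-\tau}\int_\Sigma H^2.\tag{7.1}$$

(a) By (7.1), $h^2|\Sigma|\le(1+o(1))\int H^2$. Since $d^d|\mathbb S|=16\pi$, condition (1.1) holds with some $\Theta<2$.

(b) We have $H^2=|A|^2+2\det A\le6\det A$. The Gauss equation, Gauss–Bonnet and (7.1) give $\int H^2\le24\pi+o(1)$. Apply (a).

(c) We use the argument of Christodoulou and Yau [CY]. A surface of genus $k$ has a nonconstant conformal map to $S^2$ of degree at most $(k+3)/2$. After a Möbius transformation its components have mean zero. Testing stability with them gives
$$\int\big(|A|^2+\mathrm{Ric}(\nu,\nu)\big)\le4\pi(k+3).$$
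By the Gauss equation, the left side is at least $\frac34\int H^2+\frac12\int\mathrm{Scal}-4\pi(1-k)$. With (7.1) this gives $\int H^2\le\frac{64\pi}3+o(1)$. Apply (a). ∎

## 8. Uniqueness fails without a condition on the trace

Let $n=3$ and $E>0$. Consider data with the harmonic asymptotics of Corvino and Schoen [CoS], also discussed in [Me, §7]:
$$g=\Big(1+\frac E{2r}\Big)^4\bar g+O_2(r^{-2}),\qquad\Pi=\frac2{r^3}\big(P\otimes x+x\otimes P-(P\cdot x)\bar g\big)+O_1(r^{-3}).$$
Here $O_k$ includes the corresponding decay of $k$ derivatives. Then $\mathrm{Scal}$ and $J$ are $O(r^{-4})$, and $\eta=0$. Only the last condition of (M) fails, since $\operatorname{tr}K=P\cdot x/r^3+O(r^{-3})$.

Locally uniformly in the unit ball, $R\partial_RT_R\to0$ and $T_R$ converges in $C^1$. Integrating by parts and expanding in spherical harmonics, its limit is
$$\frac1{4\pi}\Big(P\int_{B_1(\xi)}\frac1{|y|}-\int_{\mathbb S}\frac{(P\cdot\omega)\,\omega}{|\xi+\omega|}\Big)=\Big(\frac16-\frac{|\xi|^2}{10}\Big)P-\frac15(P\cdot\xi)\xi .$$
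Thus $V_R$ converges to
$$V_\infty(\xi)=\big(E-\tfrac65P\cdot\xi\big)\xi-\big(\tfrac13-\tfrac25|\xi|^2\big)P .$$

Take $|P|=0.9E$. The point $\xi=tP/|P|$ is a zero of $V_\infty$ when $0.72t^2-t+0.3=0$. Both roots, $t\approx0.438$ and $t\approx0.951$, lie in $(0,1)$. The eigenvalues of $DV_\infty$ there are $E(1-1.44t)$ and $E(1-1.08t)$, and they are nonzero at both roots.

Theorem C applies at each of these zeros. So these data carry two distinct foliations by convex spheres of constant expansion, and both satisfy (1.1) with $\Theta$ close to $1$.
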